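\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sd}{\mathbb{S}^d}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}

\title{Dense forests from grids: a short proof with a better exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shirandami characterised the finite unions of translated lattices in $\R^{d+1}$ that are dense forests. He also proved that $k>d^2$ randomly rotated lattices almost surely have visibility $O(\e^{-d-\sigma-\delta})$ for every $\delta>0$, where $\sigma=d^2(d+1)/(k-d^2)$. We give short, self-contained proofs of both theorems from one elementary lemma on dual lattices. The almost sure bound follows from the finiteness of a single integral. The proof works for all $k>d$, which is the largest possible range, and replaces $\sigma$ by $d(d+1)/(k-d)$.
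\end{abstract}

\section{Introduction}

Throughout, $n\ge2$ and $d=n-1$. A \emph{grid} is a translate $\Lambda+g$ of a full-rank lattice $\Lambda\subset\R^n$. A line segment is \emph{$\e$-clear} of a set $F\subset\R^n$ if its Euclidean distance from $F$ is at least $\e$. The set $F$ is a \emph{dense forest} with \emph{visibility function} $V$ if, for all sufficiently small $\e>0$, no segment of length $V(\e)$ is $\e$-clear of $F$. A dense forest of finite density must have $V(\e)\gg\e^{-d}$.

We prove the two main theorems of Shirandami \cite{Sh}, the first in a stronger form.

\begin{theorem}\label{thm:metric}
Let $k>d$, let $\Lambda_1,\dots,\Lambda_k$ be lattices in $\R^n$, let $\delta>0$, and put
\[
\tau=\frac{d(k+1)}{k-d}=d+\frac{d(d+1)}{k-d}.
\]
For Haar-almost every $(R_1,\dots,R_k)\in\SO(n)^k$ and all $g_1,\dots,g_k\in\R^n$, the set $\bigcup_{i=1}^k(R_i\Lambda_i+g_i)$ is a dense forest with visibility function $V(\e)=\e^{-\tau-\delta}$.
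\end{theorem}

\begin{theorem}\label{thm:criterion}
For $M_1,\dots,M_k\in\GL_n(\R)$, the following are equivalent.
\begin{enumerate}
\item[(i)] There are no nonzero vectors $v_1,\dots,v_k\in\R^n$, each with rationally dependent components, such that $M_1v_1=\dots=M_kv_k$.
\item[(ii)] For all $g_i\in\R^n$, $c_i\in\R\setminus\{0\}$ and $B_i\in\GL_n(\Q)$, the set $\bigcup_{i=1}^k(c_iM_iB_i\Z^n+g_i)$ is a dense forest.
\end{enumerate}
\end{theorem}

\paragraph{Previous results.}
Peres (see \cite{Bi}) found a planar finite union of lattices with visibility $O(\e^{-4})$. Adiceam, Solomon and Weiss \cite{ASW} improved this bound to $O(\e^{-3})$. For $m\ge n$, they also obtained the exponent $d+nd^2/(m-d)+\delta$ for almost every member of a special family of unions of $nm$ lattices. For forests of finite density that need not be finite unions of grids, Kashkan \cite{Kas} obtained $O(\e^{-d}\log(1/\e))$.

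Theorem~\ref{thm:criterion} is \cite[Theorem 1.1]{Sh}, with the double cosets written out and the implicit word ``nonzero'' supplied. For rotations of arbitrary lattices, the best result known to us is \cite[Theorem 1.2]{Sh}. It is Theorem~\ref{thm:metric} under the hypothesis $k>d^2$ and with $\tau$ replaced by
\[
d+\frac{d^2(d+1)}{k-d^2}\ \ge\ \tau .
\]
Thus Theorem~\ref{thm:metric} contains it in full. We know of no proofs of these two theorems other than those in \cite{Sh}.

\paragraph{What is new.}
The main contribution is the proof of Theorem~\ref{thm:metric}. The argument in \cite{Sh} passes from a flow on the torus to a discrete rotation, applies an inhomogeneous transference theorem and Dirichlet's theorem, and converts the outcome into rational approximation in projective space. It then discretises the scales, covers the sphere by caps at each scale, and applies the Borel--Cantelli lemma. We replace all of this by the two short lemmas of Section~\ref{sec:lemma} and one application of Tonelli's theorem. No result from Diophantine approximation or the geometry of numbers is assumed.

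The shorter proof also gives more. For $n=2$ the exponent is that of \cite{Sh}, but for every $n\ge3$ it is strictly smaller and fewer grids are needed. In $\R^3$, for example, \cite{Sh} needs five grids and then gives the exponent $14+\delta$. We get $4+\delta$ with five grids and $8+\delta$ with three. The range $k>d$ is optimal. We do not claim that $\tau$ is optimal.

The same lemmas give Theorem~\ref{thm:criterion} without Kronecker's theorem or the open-cover argument of \cite{Sh}. Unlike that argument, they yield an explicit visibility bound, namely \eqref{eq:effective}.

\paragraph{Sources of the ideas.}
The two lemmas are known in substance, and we prove them in full. Lemma~\ref{lem:cover} is a crude form of a classical transference inequality, proved by the projection step of Hermite--Korkine--Zolotarev reduction; see \cite{LLS} for much better constants. Lemma~\ref{lem:clear} is a form of the filling-time estimate of Berti, Biasco and Bolle \cite[\S4]{BBB}. Bounemoura \cite{Bo} and Dumas and Fischler \cite{DF} derive such estimates from lattice duality. Averaging a singular kernel over a parameter is a standard device, familiar from Kaufman's proof of Marstrand's projection theorem \cite{Kau}. The angular scale $\e/L$ used below also appears in \cite{Sh}.

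\section{A clear segment is almost orthogonal to a short dual vector}\label{sec:lemma}

For a lattice $\Lambda$ in a Euclidean space $E$, the dual lattice and the covering radius are
\[
\Lambda^*=\{\xi\in E:\ \xi\cdot z\in\Z\text{ for all }z\in\Lambda\},
\qquad
\rho(\Lambda)=\sup_{x\in E}\dist(x,\Lambda).
\]
Note that $(A\Lambda)^*=A^{-\top}\Lambda^*$ for every invertible linear map $A$.

\begin{lemma}\label{lem:cover}
If $\dim E=m\ge1$, there is a nonzero $\xi\in\Lambda^*$ with $2\rho(\Lambda)|\xi|\le3^{m-1}$.
\end{lemma}

\begin{proof}
If $m=1$ and $\Lambda=a\Z$, take $\xi=1/a$. Let $m\ge2$, let $v$ be a shortest nonzero vector of $\Lambda$, and let $\pi$ be the orthogonal projection onto $v^\perp$. Rounding the component along $v$ gives
\begin{equation}\label{eq:round}
\dist(x,\Z v)\le|\pi x|+|v|/2\qquad(x\in E).
\end{equation}
If $x\in\Lambda$ and $\pi x\ne0$, the left side is at least $|v|$, so $|\pi x|\ge|v|/2$. Hence $\pi\Lambda$ is discrete, and is a lattice in $v^\perp$. If $w$ is a shortest nonzero vector of $\pi\Lambda$, then
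\[
\rho(\pi\Lambda)\ge\dist(w/2,\pi\Lambda)=|w|/2\ge|v|/4.
\]
Applying \eqref{eq:round} to $x-z$ and minimising over $z\in\Lambda$, we obtain
\[
\rho(\Lambda)\le\rho(\pi\Lambda)+|v|/2\le3\rho(\pi\Lambda).
\]
By induction, there is a nonzero $\xi\in(\pi\Lambda)^*\subset v^\perp$ with $2\rho(\pi\Lambda)|\xi|\le3^{m-2}$. It lies in $\Lambda^*$, because $\xi\cdot z=\xi\cdot\pi z$.
\end{proof}

From now on, $C=3^d$.

\begin{lemma}\label{lem:clear}
Suppose that a segment of length $L\ge\e$ with unit direction $u$ is $\e$-clear of a grid $\Lambda+g\subset\R^n$. Then there is a nonzero $\xi\in\Lambda^*$ with
\[
|\xi|\le C/\e\qquad\text{and}\qquad|\xi\cdot u|\le C/L .
\]
\end{lemma}

\begin{proof}
Let $a$ be the midpoint of the segment. Let $A$ be the symmetric linear map that multiplies $u$ by $L$ and $u^\perp$ by $\e$. If $|x|<1/2$, then $a+Ax$ is within $\e/2$ of the segment, so it is not in $\Lambda+g$. Thus $A^{-1}\Lambda$ misses the open ball of radius $1/2$ about $A^{-1}(a-g)$, and $\rho(A^{-1}\Lambda)\ge1/2$.

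The dual of $A^{-1}\Lambda$ is $A\Lambda^*$, so Lemma~\ref{lem:cover} gives a nonzero $\xi\in\Lambda^*$ with $|A\xi|\le C$. Finally, $|A\xi|\ge\e|\xi|$ and $|A\xi|\ge L|\xi\cdot u|$.
\end{proof}

\section{Proof of Theorem \ref{thm:metric}}\label{sec:metric}

Put $p=1-\eta$ and $s=d+2\eta$, where $\eta\in(0,1)$ is so small that
\begin{equation}\label{eq:choice}
kp>d\qquad\text{and}\qquad\frac{ks+d}{kp-d}<\tau+\delta .
\end{equation}
This is possible because $k>d$ and the fraction tends to $\tau$ as $\eta\to0$. For a lattice $\Lambda$, define
\[
f_\Lambda(w)=\sum_{\xi\in\Lambda^*\setminus\{0\}}\frac{1}{|\xi|^{s}\,|\xi\cdot w|^{p}}\ \in(0,\infty].
\]
Let $dw$ be the uniform probability measure on the unit sphere $\Sd\subset\R^n$, and set
\[
I=I(R_1,\dots,R_k)=\int_{\Sd}\prod_{i=1}^kf_{R_i\Lambda_i}(w)\,dw .
\]

\paragraph{The integral $I$ is almost surely finite.}
By rotation invariance,
\begin{equation}\label{eq:L1}
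\int_{\Sd}f_\Lambda(w)\,dw
=\int_{\Sd}\frac{dw}{|w_1|^{p}}\ \sum_{\xi\in\Lambda^*\setminus\{0\}}\frac1{|\xi|^{s+p}}<\infty .
\end{equation}
Indeed, the first factor is finite because $p<1$ and the coordinate $w_1$ has a bounded density near $0$. The second is finite because $s+p=n+\eta>n$.

We have $f_{R_i\Lambda_i}(w)=f_{\Lambda_i}(R_i^{-1}w)$. For fixed $w$ and independent Haar-random $R_i$, the points $R_i^{-1}w$ are independent and uniform on $\Sd$. By Tonelli's theorem, the expectation of $I$ is therefore $\prod_i\int_{\Sd}f_{\Lambda_i}<\infty$.

\paragraph{If $I$ is finite, clear segments are short.}
Fix rotations with $I<\infty$, and any $g_1,\dots,g_k$. Suppose that a segment of length $L\ge\e$ with unit direction $u$ is $\e$-clear of $\bigcup_i(R_i\Lambda_i+g_i)$. Let $\xi_i\in(R_i\Lambda_i)^*$ be the vectors given by Lemma~\ref{lem:clear}. For every $w$ in the cap $\{w\in\Sd:|w-u|\le\e/L\}$,
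\[
|\xi_i\cdot w|\le|\xi_i\cdot u|+|\xi_i|\,|w-u|\le 2C/L .
\]
Keeping only the term $\xi_i$ of the series gives $f_{R_i\Lambda_i}(w)\ge(\e/C)^s\bigl(L/(2C)\bigr)^p$ on this cap. The cap has measure $\gg_d(\e/L)^d$, so
\[
I\gg(\e/L)^d\,(\e^sL^p)^k,
\qquad\text{that is,}\qquad
L^{kp-d}\ll I\,\e^{-(ks+d)} .
\]
The implied constants depend only on $d$, $k$ and $\eta$. By \eqref{eq:choice}, this forces $L<\e^{-\tau-\delta}$ once $\e$ is below a threshold that does not depend on the segment or on the $g_i$. \qed

\section{Proof of Theorem \ref{thm:criterion}}\label{sec:criterion}

Condition (i) is unchanged when $M_i$ is replaced by $c_iM_iB_i$, as one sees by replacing $v_i$ with $c_i^{-1}B_i^{-1}v_i$. So put $\Lambda_i=M_i\Z^n$ and fix any $g_1,\dots,g_k$. It suffices to show that $F=\bigcup_i(\Lambda_i+g_i)$ is a dense forest if and only if (i) holds.

The components of $M_i^{-1}u$ are rationally dependent exactly when $u$ is orthogonal to a nonzero vector of $M_i^{-\top}\Z^n=\Lambda_i^*$. Hence (i) fails if and only if
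\begin{equation}\label{eq:res}
\xi_1\cdot u=\dots=\xi_k\cdot u=0
\quad\text{for some }u\in\Sd\text{ and }\xi_i\in\Lambda_i^*\setminus\{0\}.
\end{equation}

Suppose that \eqref{eq:res} holds. Choose $a\in\R^n$ with $\xi_i\cdot(a-g_i)\notin\Z$ for all $i$; this excludes only countably many hyperplanes. For $x\in\Lambda_i+g_i$ and $t\in\R$,
\[
|\xi_i|\,|a+tu-x|\ge|\xi_i\cdot(a-x)|\ge\dist\bigl(\xi_i\cdot(a-g_i),\Z\bigr)>0 .
\]
So the line $a+\R u$ is at positive distance from $F$, and $F$ is not a dense forest.

Suppose that \eqref{eq:res} fails. For $Q>0$, let
\[
\Delta(Q)=\min\Bigl\{\max_i|\xi_i\cdot u|:\ u\in\Sd,\ \xi_i\in\Lambda_i^*,\ 0<|\xi_i|\le Q\Bigr\},
\]
with $\min\varnothing=\infty$. There are finitely many tuples $(\xi_i)$ and the sphere is compact, so $\Delta(Q)>0$. By Lemma~\ref{lem:clear}, every segment of length $L\ge\e$ that is $\e$-clear of $F$ satisfies
\begin{equation}\label{eq:effective}
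L\le\frac{C}{\Delta(C/\e)} .
\end{equation}
Hence $F$ is a dense forest. \qed

\section{Complements}

The proofs above do not depend on this section.

\paragraph{The range $k>d$ is optimal.}
Any $k\le d$ vectors in $\R^n$ have a common unit normal, so \eqref{eq:res} holds. A union of at most $d$ grids is therefore never a dense forest.

\paragraph{Two honeycomb lattices.}
The bound \eqref{eq:effective} gives a quantitative answer to the question from \cite[\S8]{ASW} that motivated \cite{Sh}. Identify $\R^2$ with $\mathbb C$. Let $\Lambda_1=\Z[e^{i\pi/3}]$ be the honeycomb lattice, and let $\Lambda_2=e^{i\pi/4}\Lambda_1$. Then $(\Lambda_1+g_1)\cup(\Lambda_2+g_2)$ has visibility $O(\e^{-3})$ for all $g_1,g_2$.

To see this, note that $\Lambda_j^*=\gamma\Lambda_j$ with $\gamma=2i/\sqrt3$. Take nonzero dual vectors $\xi_1=\gamma z_1$ and $\xi_2=\gamma e^{i\pi/4}z_2$ of length at most $Q$, where $z_1,z_2\in\Lambda_1$. Write $\bar z_1z_2=(a+ib\sqrt3)/2$, with integers $a,b=O(Q^2)$ not both zero. For every unit vector $u$, computing the determinant in the basis $u,iu$ gives
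\[
2Q\max_j|\xi_j\cdot u|\ge|\det(\xi_1,\xi_2)|=\frac{\sqrt2}{3}\,|a+b\sqrt3|\gg Q^{-2},
\]
because $|a^2-3b^2|\ge1$. Thus $\Delta(Q)\gg Q^{-3}$, and \eqref{eq:effective} applies.

\paragraph{Shears in place of rotations.}
For $x\in\R^d$, define the shear $T(x)$ by $T(x)(w',w_n)=(w'+w_nx,w_n)$. Fix $Y_1,\dots,Y_n\in\SO(n)$ with $Y_je_n=e_j$. In the setting of Theorem~\ref{thm:metric}, let $F=\bigcup_i(T(x_i)\Lambda_i+g_i)$. Then, for Lebesgue-almost every $(x_1,\dots,x_k)$ and all $g_i$, the set $\bigcup_jY_jF$ has visibility function $\e^{-\tau-\delta}$.

To prove this, put $b=1/(2\sqrt n)$ and $W=\{w\in\Sd:|w_n|\ge b\}$. For $|x|\le N$ and $w\in W$,
\[
f_{T(x)\Lambda}(w)\ll_N f_\Lambda(T(-x)w)\le b^{-p}f_\Lambda(w'/w_n-x,1).
\]
By \eqref{eq:L1} and radial projection, $y\mapsto f_\Lambda(y,1)$ is locally integrable on $\R^d$. So the integral of the left side over $|x|\le N$ is bounded uniformly in $w\in W$. Since $N$ is arbitrary, Tonelli's theorem gives $\int_W\prod_if_{T(x_i)\Lambda_i}<\infty$ for almost every $(x_i)$. If $|u_n|\ge2b$ and $L\ge\e$, the cap of radius $b\e/L$ about $u$ lies in $W$. The last step of Section~\ref{sec:metric}, with this cap, gives the required bound for segments clear of $F$ in such directions $u$. Finally, every unit vector $u$ satisfies $|(Y_j^{-1}u)_n|=|u_j|\ge2b$ for some $j$.

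A variant with the lattices $M_iT(x_i)\Z^n$ is stated without proof in \cite[Theorem 1.3]{Sh}. If every $M_i$ preserves the hyperplane $e_n^\perp$, then $M_iT(x)=T(P_ix)M_i$ for some $P_i\in\GL_d(\R)$, so the variant follows from the above. Some restriction on the $M_i$ is necessary. For $n=3$, the odd function $\xi\mapsto\det(Y_1\xi,Y_2\xi,Y_3\xi)$ vanishes at some unit vector $\xi$. If $M_i^{-\top}e_3=\xi$ for all $i$, then $Y_j\xi$ is a dual vector of every lattice $Y_jM_iT(x_i)\Z^3$. So \eqref{eq:res} holds for these lattices, whatever the $x_i$ are.

\end{document}
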